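# Brill–Noether theory of subcanonical points without degeneration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bud proved that a general pointed curve in either nonhyperelliptic component of the minimal stratum of abelian differentials has no linear series with negative pointed Brill–Noether number, provided the top vanishing order is not too large. We give a short proof that uses one explicit smooth curve in each component, $x^g-x^{g-1}=f$, where $f$ is an elliptic function. There is no degeneration and no induction. For the even component we improve Bud's bound to the sharp one.

## 1. Introduction

We work over $\mathbb C$. Let $(C,p)$ be a smooth connected projective pointed curve of genus $g$. For a sequence of integers $a=(0\le a_0<\dots<a_r\le g+r)$ put
$$|a|=\sum_{i=0}^r(a_i-i),\qquad W_a(C,p)=\{M\in\operatorname{Pic}^{g+r}(C): h^0(M(-a_ip))\ge r+1-i\ \text{ for all } i\}.$$
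Thus $W_a(C,p)$ consists of the line bundles underlying a $g^r_{g+r}$ with vanishing sequence at least $a$ at $p$. The pointed Brill–Noether number is $\rho(g,r,g+r,a)=g-|a|$.

Let $\mathcal H_g\subset\mathcal M_{g,1}$ be the locus where $K_C\sim(2g-2)p$. Kontsevich and Zorich [KZ] determined its irreducible components. One is the hyperelliptic component, where $h^0(2p)=2$. The others are $\mathcal H_g^{\rm odd}$ (for $g\ge3$) and $\mathcal H_g^{\rm even}$ (for $g\ge4$), distinguished by the parity of $h^0((g-1)p)$.

**Theorem.** *Suppose that $g-|a|\le-1$.*

1. *If $g\ge3$ and $a_r\le g$, then $W_a(C,p)=\emptyset$ for general $[C,p]\in\mathcal H_g^{\rm odd}$.*
2. *If $g\ge4$ and $a_r\le g-1$, then $W_a(C,p)=\emptyset$ for general $[C,p]\in\mathcal H_g^{\rm even}$.*

**Previous work.** Part 1 is Bud's main theorem [Bud, Theorem 1.1]. Part 2, under the stronger hypothesis $a_r\le g-2$, is [Bud, Theorem 1.2]. Bud's proof, the only one I know of, is a double induction on $r$ and $g$ by degeneration to reducible curves, followed by a second degeneration for the even component. Besides [KZ], it relies on three substantial inputs:

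- the description of the boundary of the strata by Bainbridge, Chen, Gendron, Grushevsky and Möller [BCGGM];
- the limit linear series of Eisenbud and Harris [EH];
- Bullock's theorem [Bul] on the gap sequence of a general subcanonical point, itself proved with limit linear series.

**What is new.** The proof below uses none of these three inputs. It needs Riemann–Roch, Riemann–Hurwitz and semicontinuity. The classification [KZ] serves only to give "general" its meaning. Both parities are handled at once, and a single inequality (Lemma 1) both excludes the linear series and identifies the component. We also obtain explicit smooth curves satisfying the theorem, and the sharp bound in part 2.

The proof occupies Sections 2–4. Section 5, which it does not need, shows that the same inequality gives Bud's dimension theorem for the odd component and treats quadratic differentials.

**Sources of the idea.** We use covers $\pi:C\to E$ of an elliptic curve for which $\mathcal O_C(p-q)$ is pulled back from $E$. They are secant analogues of the tangential covers that Treibich [Tr] applied to the Brill–Noether problem. Counting the zeros of a theta function along an elliptic curve, which is the meaning of Lemma 1, is familiar from the theory of elliptic solitons [Kr]. Following Treibich, Farkas and Tarasca [FT] studied such secant covers inside ruled surfaces. They proved by limit linear series that the general one is Brill–Noether general when $p-q$ is not torsion. Our argument applies to every such cover and allows torsion. This lets us choose a cover on which $p$ is subcanonical.

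## 2. Counting sections along an elliptic curve

In this section $C$ has genus $g$, and we assume the following.

> $(*_N)$ There are a map $\pi:C\to E$ of degree $g$ to an elliptic curve, a point $q\ne p$ of $C$, and $\eta\in\operatorname{Pic}^0(E)$ of exact order $N$, such that $\mathcal O_C(p-q)\cong\pi^*\eta$.

**Lemma 1.** *Every line bundle $L$ of degree $g-1$ on $C$ satisfies*
$$\sum_{\xi\in\operatorname{Pic}^0(E)}h^0(L\otimes\pi^*\xi)\le g .$$

*Proof.* We first show that some term of the sum is zero. For $k\in\mathbb Z$ let
$$u(k)=\min_\xi h^0(L(kp)\otimes\pi^*\xi).$$
By semicontinuity, the minimum is attained for all but finitely many $\xi$. Take $M=L(kp)\otimes\pi^*\xi$ with $\xi$ general. Since $\mathcal O(q)\cong\mathcal O(p)\otimes\pi^*\eta^{-1}$, we have
$$h^0(M)=u(k),\qquad h^0(M(p))=h^0(M(q))=u(k+1),\qquad h^0(M(p+q))=u(k+2).$$
The subspaces $H^0(M(p))$ and $H^0(M(q))$ of $H^0(M(p+q))$ intersect in $H^0(M)$, so
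$$u(k+2)-u(k+1)\ge u(k+1)-u(k).$$
Now $u(k)=0$ for $k\ll0$. Hence, once $u$ is positive, it increases at every step. If $u(0)>0$, then $u(k)>k$ for all $k\ge0$, whereas Riemann–Roch gives $u(k)=k$ for $k\gg0$. Therefore $u(0)=0$.

Let $V=\pi_*L$. This is a vector bundle of rank $g$ on $E$, and $H^0(V\otimes\xi)=H^0(L\otimes\pi^*\xi)$. Every subsheaf $G\subseteq V$ has degree at most $0$, because for general $\xi$
$$\deg G=\chi(G\otimes\xi)\le h^0(V\otimes\xi)=0.$$
Among the subsheaves of $V$ that are direct sums of line bundles of degree $0$ (including the zero sheaf), choose $F$ of maximal rank.

A nonzero section of $V\otimes\xi$, for any $\xi$, embeds $\xi^{-1}$ as a subsheaf $S\subseteq V$. By maximality $S\cap F\neq0$. So $(F+S)/F$ is a torsion sheaf, of length $\deg(F+S)-\deg F\le0$. Thus $S\subseteq F$, and the section lies in $H^0(F\otimes\xi)$. It follows that
$$\sum_\xi h^0(V\otimes\xi)=\sum_\xi h^0(F\otimes\xi)=\operatorname{rank}F\le g.\qquad\square$$

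**Lemma 2.** *If $a_r\le N$ and $W_a(C,p)\ne\emptyset$, then $|a|\le g$.*

*Proof.* Let $M\in W_a(C,p)$. For $j\ge0$ consider the line bundles of degree $g-1$
$$L_j=M\big(-jp-(r+1-j)q\big)\cong L_0\otimes\pi^*\eta^{-j}.$$
We have $h^0(M(-jp))\ge\#\{i:a_i\ge j\}$. Twisting by $-(r+1-j)q$ lowers $h^0$ by at most $\max(0,r+1-j)=\#\{i:i\ge j\}$. Here $i$ ranges over $0,\dots,r$. Since $i\ge j$ implies $a_i\ge j$, subtraction gives
$$h^0(L_j)\ge\#\{i:i<j\le a_i\}.\tag{1}$$
Sum (1) over $j=1,\dots,N$. On the right, each $i$ is counted $a_i-i$ times, so the total is $|a|$. On the left, the $\eta^{-j}$ are distinct, so the total is at most $g$ by Lemma 1. $\square$

## 3. The curves

**Lemma 3.** *Let $g\ge3$ and $N\in\{g,g-1\}$. There is a pointed curve $(C,p)$ of genus $g$ that satisfies $(*_N)$ and has $K_C\sim(2g-2)p$.*

*Proof.* On any elliptic curve $E$, choose points $A,B$ such that $\eta=\mathcal O_E(B-A)$ has order $N$. Let $f$ be a function with divisor $NA-NB$. The polynomial
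$$\varphi(x)=x^{g-1}(x-1)$$
is ramified exactly at $0$, $\infty$ and $c=(g-1)/g$, with local degrees $g-1$, $g$ and $2$. Rescale $f$ so that $\varphi(c)$ is not a critical value of $f$. Let $C$ be the normalization of
$$\{(e,x)\in E\times\mathbb P^1:\ f(e)=\varphi(x)\}.$$
The projections $\pi:C\to E$ and $x:C\to\mathbb P^1$ are finite, of degrees $g$ and $N$. Write $D_t=x^*(t)$ for $t\in\mathbb P^1$, and let $R$ be the ramification divisor of $\pi$.

Near a pair at which $f$ and $\varphi$ have local degrees $m$ and $n$, the equation is $z^m=w^n$. If $m$ and $n$ are coprime, then $C$ has one point over this pair, at which $\pi$ has local degree $n$ and $x$ has local degree $m$. If $m=n$, then $C$ has $n$ points over it, at which both maps are unramified.

In particular, there is a single point $q$ over $(A,1)$, and $\pi$ is unramified there. It is the only point of $D_1$, so $C$ is connected. The divisor $D_c$ is reduced and $\pi$ is simply ramified along it. Any other ramification of $\pi$ lies over $(A,0)$ or $(B,\infty)$, where $(m,n)=(N,g-1)$ and $(N,g)$ respectively. At one of these two pairs $m=n$. At the other, $m$ and $n$ are coprime, and we let $p$ be the point over it. This gives:

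| | $p$ lies over | fibre of $x$ through $p$ | $\pi^*A$ | $\pi^*B$ | $R$ |
|---|---|---|---|---|---|
| $N=g$ | $(A,0)$ | $D_0=gp$ | $(g-1)p+q$ | $D_\infty$ | $(g-2)p+D_c$ |
| $N=g-1$ | $(B,\infty)$ | $D_\infty=(g-1)p$ | $D_0+q$ | $gp$ | $(g-1)p+D_c$ |

Every $D_t$ is linearly equivalent to $Np$. So in both cases
$$\pi^*A\sim(g-1)p+q,\qquad\pi^*B\sim gp,\qquad K_C\sim R\sim(2g-2)p.$$
Hence $C$ has genus $g$ and $\pi^*\eta\cong\mathcal O_C(p-q)$. $\square$

## 4. Proof of the theorem

Take $N=g$ for part 1 and $N=g-1$ for part 2, so that $N\ge3$ and $a_r\le N$. Let $(C,p)$ be the curve of Lemma 3. Since $|a|>g$, Lemma 2 gives $W_a(C,p)=\emptyset$.

To find the component of $\mathcal H_g$ containing $[C,p]$, apply Lemma 1 to $L=\mathcal O((g-1)p)$ and keep the terms $\xi=\eta^{-j}$:
$$\sum_{j=0}^{N-1}h^0\big((g-1-j)p+jq\big)\le g.$$
All $N$ divisors are effective, so each term is at least $1$.

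- If $N=g$, every term equals $1$. In particular $h^0((g-1)p)=1$.
- If $N=g-1$, the first term is at least $2$, because $Np\sim Nq$. So $h^0((g-1)p)=2$ and all other terms equal $1$. In particular $h^0((g-2)p+q)=1$.

In both cases $h^0((N-1)p)=1$, and so $h^0(2p)=1$. Thus $[C,p]$ lies in $\mathcal H_g^{\rm odd}$ if $N=g$, and in $\mathcal H_g^{\rm even}$ if $N=g-1$.

Finally, the condition $W_a=\emptyset$ is open in $\mathcal M_{g,1}$, by semicontinuity of $h^0$ and properness of the relative Picard variety. It holds at one point of the irreducible variety $\mathcal H_g^{\rm odd}$, respectively $\mathcal H_g^{\rm even}$, so it holds at the general point. $\blacksquare$

## 5. Complements

### Sharpness

Take $r=1$ and $M=\mathcal O((g+1)p)$. On all of $\mathcal H_g$ we have $h^0(gp)\ge2$, so $M\in W_{(1,g+1)}$. On all of $\mathcal H_g^{\rm even}$ we have $h^0((g-1)p)\ge2$, so $M\in W_{(2,g)}$. Both sequences have $|a|=g+1$. Hence neither bound on $a_r$ in the theorem can be raised.

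### Dimensions

Let $J$ be the set of $j$ for which the right side of (1) is positive. Since $a_i-i$ is nondecreasing, $J$ is an interval of integers. It has at most $|a|$ elements.

**Proposition 4.** *If $(*_N)$ holds and $\#J\le N$, then every irreducible component $Z$ of $W_a(C,p)$ has dimension $g-|a|$.*

*Proof.* Let $\delta=\dim Z$. The inequality $\delta\ge g-|a|$ is the standard determinantal bound, valid on every pointed curve.

For the converse, choose distinct $\xi_1,\dots,\xi_\delta\in\operatorname{Pic}^0(E)$ that are not powers of $\eta$. Each condition $h^0(M(-(r+1)q)\otimes\pi^*\xi_k)>0$ on $M$ defines a translate of the theta divisor, which is ample. So some $M\in Z$ satisfies all $\delta$ conditions. Apply Lemma 1 to $L_0=M(-(r+1)q)$. The $\xi_k$ contribute at least $\delta$. The $\eta^{-j}$ with $j\in J$ are distinct and contribute at least $|a|$, by (1). Hence $\delta+|a|\le g$. $\square$

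By semicontinuity of fibre dimension, for general $[C,p]\in\mathcal H_g^{\rm odd}$ all components of $W_a(C,p)$ have dimension $g-|a|$ whenever $|a|\le g$. This is [Bud, Theorem 3.1].

The same conclusion holds on $\mathcal H_g^{\rm even}$ when $\#J\le g-1$. Some restriction is needed there, although none appears in [Bud, Theorem 3.2]. Indeed, the sequence $a=(1,g)$ has $|a|=g$, but $W_a(C,p)$ contains $\mathcal O(gp+z)$ for every $z\in C$. Excess dimension over the even component is also observed in [BH, §5].

### Quadratic differentials

Let $g\ge3$, and let $\eta=\mathcal O_E(D)$ have order $N=2g-2\ge g+1$. Since $\eta^g$ is nontrivial, there is a function $f$ with divisor $A-B-gD$ for some points $A\neq B$. The cyclic cover $\pi:C\to E$ given by $y^g=f$ is totally ramified at points $p,q$ over $A,B$, and unramified elsewhere. We have
$$\operatorname{div}y=p-q-\pi^*D,\qquad K_C\sim(g-1)(p+q).$$
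So $C$ has genus $g$, condition $(*_N)$ holds, and $2K_C\sim(4g-4)p$.

If $W_a(C,p)\neq\emptyset$, then $\#J\le g$. Otherwise $g+1$ consecutive bundles $L_j$ would have sections, contradicting Lemma 1. Proposition 4 therefore shows that, for every $a$, the locus $W_a(C,p)$ is empty or of pure dimension $g-|a|$. In particular $W_{(1,g+1)}(C,p)=\emptyset$, so $K_C\not\sim(2g-2)p$.

Thus $[C,p]$ lies in the stratum $\mathcal Q_g(4g-4)$ of quadratic differentials that have a single zero and are not squares. This stratum is irreducible for $g\neq4$ [La], so we recover [Bud, Theorems 2.2 and 3.4] in those genera. For $g=4$ there are two components, and we obtain the result for one of them. On the other, $h^0(4p)=2$ by [CM], so $W_{(1,5)}\neq\emptyset$ and the nonexistence statement fails.
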